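\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the atomic decomposition of BV]{A short proof of the atomic decomposition for functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spector, Stockdale, and Stolyarov showed that the gradient of a function of bounded variation is a weak--star limit of finite combinations of $(d-1)$-atoms, each a multiple of the gradient of a characteristic function, with coefficients controlled by the total variation. We give a short and self-contained proof. Once the function has been averaged on a grid, one finite induction produces the atoms: if the function is positive on only a small part of a box, bisect the box, and otherwise peel off the lowest layer of the function. The argument uses no geometric measure theory and gives the constant $33\sqrt d$.
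\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq 2$, and let $\dot{\BV}(\R^d)$ be the space of $u\in L^1_{loc}(\R^d)$ whose distributional partial derivatives $[Du]_1,\ldots,[Du]_d$ are finite measures. These measures are better behaved than arbitrary ones: they obey Sobolev and trace inequalities, and they do not charge sets of dimension less than $d-1$. Spector, Stockdale, and Stolyarov \cite{SSS} traced these properties to a common source, a decomposition of $Du$ into atoms of the following kind, which were introduced by Spector and Stolyarov \cite{DS}. We write $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for the heat kernel and $\ell(Q)$ for the side length of a cube $Q$.

\begin{defin}\label{atom}
A finite signed measure $\mu$ on $\R^d$ is a $\beta$-atom, associated with the axis-parallel cube $Q$, if
\begin{enumerate}
\item $\supp\mu\subset Q$;
\item $\mu(Q)=0$;
\item $t^{(d-\beta)/2}|p_t*\mu(x)|\leq \ell(Q)^{-\beta}$ for all $x\in\R^d$ and $t>0$;
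\item $|\mu|(\R^d)\leq 1$.
\end{enumerate}
\end{defin}

The purpose of this paper is to give an elementary proof of their main result, \cite[Theorem 1.2]{SSS}. We obtain it with an explicit constant and with polyhedral sets. Dyadic cubes are the standard ones, $2^j(z+[0,1)^d)$ with $j\in\mathbb Z$ and $z\in\mathbb Z^d$.

\begin{thm}\label{main}
Let $u\in\dot{\BV}(\R^d)$. For $n\in\mathbb N$ and $i=1,\ldots,n$ one can find dyadic cubes $Q_{i,n}$, sets $E_{i,n}\subset Q_{i,n}$ which are finite unions of dyadic cubes, normalizing factors $w_{i,n}>0$, and scalars $\lambda_{i,n}$ with the following properties. For each $l=1,\ldots,d$, the measure
\[
\mu^l_{i,n}=w_{i,n}^{-1}\,[D\chi_{E_{i,n}}]_l
\]
is a $(d-1)$-atom associated with the closure of $Q_{i,n}$, and
\[
[Du]_l=\lim_{n\to\infty}\sum_{i=1}^n\lambda_{i,n}\mu^l_{i,n}
\]
weakly--star as measures. Moreover, for every $n$,
\[
\sum_{i=1}^n|\lambda_{i,n}|\leq 33\sum_{l=1}^d|[Du]_l|(\R^d)\leq 33\sqrt d\,|Du|(\R^d).
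\]
\end{thm}

\begin{rem}
The statement printed in the arXiv version of \cite{SSS} differs in two respects from what is proved there. It omits the normalizing factors, which its proof introduces. It also asks that all the cubes with a given $n$ be disjoint, while its proof gives disjointness only among the cubes belonging to one level set. Taken literally, each of these two requirements makes the statement false; see Remark \ref{literal}. Theorem \ref{main} is the corrected statement. Disjointness within each level set holds for our cubes too; see Remark \ref{levels}.
\end{rem}

As in \cite{SSS}, the theorem passes to domains by extension.

\begin{cor}\label{domain}
Let $\Omega\subset\R^d$ be open with compact Lipschitz boundary. Every $u\in\BV(\Omega)$ has an extension $\overline u\in\BV(\R^d)$ for which $D\overline u$ decomposes as in Theorem \ref{main}, with
\[
\sup_n\sum_{i=1}^n|\lambda_{i,n}|\leq C(\Omega)\big(|Du|(\Omega)+\|u\|_{L^1(\Omega)}\big).
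\]
\end{cor}

It also gives an embedding into the dimension stable spaces $DS_\beta(\R^d)$ of \cite{DS}. The norm of a measure in $DS_\beta(\R^d)$ is the infimum of $\limsup_n\sum_i|\lambda_{i,n}|$ over its representations as a weak--star limit of combinations $\sum_{i=1}^n\lambda_{i,n}\mu_{i,n}$ of $\beta$-atoms.

\begin{cor}\label{embedding}
If $u\in\dot{\BV}(\R^d)$ and $1\leq l\leq d$, then
\[
\|[Du]_l\|_{DS_{d-1}(\R^d)}\leq 33\sqrt d\,|Du|(\R^d).
\]
\end{cor}

\noindent
The Sobolev, dimension, and trace estimates in \cite{SSS} are deduced from this embedding and the results of \cite{DS}, and we do not repeat those deductions.

Let us recall how the theorem is proved in \cite{SSS}. The function $u$ is first approximated by smooth compactly supported functions. The coarea integral of each approximant is replaced by Riemann sums, with the help of Sard's theorem and the implicit function theorem. Each sampled level set is split into countably many parts by a dyadic form of Gustin's boxing inequality \cite{Gustin}, which rests on a stopping time, a continuity argument, and the Poincar\'e inequality in $\BV$. The parts are estimated by the product rule in $\BV$. Finally, a diagonal sequence is extracted from three iterated limits.

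We discretize the domain rather than the range. Averaging $u$ on a finite grid gives a step function, and step functions have an \emph{exact} and \emph{finite} atomic decomposition. It comes from a single induction, which takes the place of both the sampling lemma and the boxing lemma of \cite{SSS}. No smooth approximation is needed, and the only limit taken is the one in the statement.

To formulate this, fix $k\in\mathbb N$ and put $h=2^{-k}$ and $S=[-2^k,2^k)^d$. A \emph{cell} is a dyadic cube of side $h$ contained in $S$. A \emph{step function} is a real function that is constant on each cell and vanishes outside $S$. If $v$ is a step function and $B$ is a box made of cells, let
\[
V(v,B)=h^{d-1}\sum_{\{I,J\}}|v(I)-v(J)|,
\]
where the sum is over the unordered pairs of cells of $B$ with a common $(d-1)$-dimensional face. Jumps across $\partial B$ are not counted, so
\begin{equation}\label{super}
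\sum_j V(v,B_j)\leq V(v,B)\qquad\text{for disjoint boxes } B_j\subset B \text{ made of cells}.
\end{equation}
A \emph{block} is $S$ or any box obtained from $S$ by repeatedly bisecting a longest side, the process ending at the cells. If a block is not a cell and its longest side has length $2r$, then its sides have length $r$ or $2r$, and it is a disjoint union of dyadic cubes of side $r\geq h$.

\begin{lemma}\label{peeling}
Let $B$ be a block, and let $v\geq0$ be a step function that vanishes on at least half of $B$. Then there are finitely many numbers $a_i>0$, dyadic cubes $Q_i\subset B$, and sets $E_i\subset Q_i$, with $E_i$ and $Q_i$ made of cells, such that
\[
v\chi_B=\sum_i a_i\chi_{E_i}\qquad\text{and}\qquad
\sum_i a_i\big(V(\chi_{E_i},Q_i)+2\ell(Q_i)^{d-1}\big)\leq 33\,V(v,B).
\]
\end{lemma}

Several ideas in the proof come from earlier work. Cutting a set along cubes in which it has intermediate density is the principle behind boxing inequalities and behind \cite{SSS}, from which we also take the verification of the heat kernel bound. Our stopping rule is the Calder\'on--Zygmund rule for sets. Myyryl\"ainen, P\'erez, and Weigt \cite{MPW} use that rule, together with medians, to prove weighted Poincar\'e inequalities. Bisecting one side at a time to avoid a factor $2^d$ is the device of Wik's false cubes \cite{Wik}. Discrete variations of dyadic averages are standard in approximation theory, see \cite{CDPX}, and the identity \eqref{split} below is an elementary instance of the coarea formula \cite{FR}. Our contribution is the reduction of the theorem to Lemma \ref{peeling} and the proof of that lemma by one induction.

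Section \ref{countingsection} contains the one geometric estimate that we need. Section \ref{proofs} contains the proofs of Lemma \ref{peeling}, Theorem \ref{main}, and the corollaries, followed by two remarks on the statement.

\section{A Counting Lemma}\label{countingsection}

The following is a crude form of the edge-isoperimetric inequality in a grid; see \cite{BL} for sharp results. We include its well-known proof by canonical paths, a method due to Jerrum and Sinclair \cite{JS}.

\begin{lemma}\label{counting}
If $B$ is a block with longest side $L$ and $F\subset B$ is made of cells, then
\[
|F|\,|B\setminus F|\leq L\,|B|\,V(\chi_F,B).
\]
\end{lemma}

\begin{proof}
Label the cells of $B$ by the points of $\prod_{l=1}^d\{1,\ldots,N_l\}$, and put $N=N_1\cdots N_d$. Join each cell $x$ of $F$ to each cell $y$ of $B\setminus F$ by moving the first coordinate from $x_1$ to $y_1$ in unit steps, then the second, and so on. Each such path crosses one of the $h^{1-d}V(\chi_F,B)$ faces that separate $F$ from $B\setminus F$. If a path crosses a given face normal to $e_l$, then $y_1,\ldots,y_{l-1}$ and $x_{l+1},\ldots,x_d$ are determined by that face. The remaining coordinates of $x$ and $y$ can be chosen in at most $NN_l\leq NL/h$ ways. Counting the paths, we find
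\[
h^{-2d}\,|F|\,|B\setminus F|\leq \frac{NL}{h}\,h^{1-d}\,V(\chi_F,B),
\]
which is the claim because $Nh^d=|B|$.
\end{proof}

\section{Proofs of Main Results}\label{proofs}

\begin{proof}[Proof of Lemma \ref{peeling}]
Let $F=B\cap\{v>0\}$, so that $|F|\leq|B|/2$. We use induction on the number of cells in $B$ plus the number of cells in $F$. If $F$ is empty, take the empty sum. Otherwise $B$ is not a cell, and there are two cases.

\emph{If $|F|\leq|B|/4$, bisect.} Cut $B$ into two blocks across a longest side. The function $v$ vanishes on at least half of each, so the induction hypothesis applies to both. Add the two decompositions and use \eqref{super}.

\emph{If $|F|>|B|/4$, peel.} Let $a=\min_F v>0$ and $v'=v-a\chi_F\geq 0$. On $B$, both $v'=(v-a)_+$ and $a\chi_F=\min(v,a)$ are nondecreasing functions of $v$. Their jumps across a face therefore never have opposite signs, and
\begin{equation}\label{split}
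V(v,B)=V(v',B)+a\,V(\chi_F,B).
\end{equation}
The induction hypothesis applies to $v'$, which is positive on fewer cells of $B$ than $v$. By \eqref{split}, it remains to prove the conclusion of the lemma for $\chi_F$. Let $2r$ be the longest side of $B$, and write $\chi_F=\sum_Q\chi_{F\cap Q}$, where $Q$ runs over the dyadic cubes of side $r$ that make up $B$. Since $|F|\,|B\setminus F|\geq|B|^2/8$, Lemma \ref{counting} gives $|B|/r\leq16\,V(\chi_F,B)$. Together with \eqref{super}, this yields
\[
\sum_Q\big(V(\chi_{F\cap Q},Q)+2r^{d-1}\big)\leq V(\chi_F,B)+\frac{2|B|}{r}\leq 33\,V(\chi_F,B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=\sum_l|[Du]_l|(\R^d)$. By the Cauchy--Schwarz inequality, $M\leq\sqrt d\,|Du|(\R^d)$.

\emph{The decomposition.} Fix $k$, and let $v_k$ be the step function whose value on each cell is the mean of $u$ over that cell. As a distribution, $u(\cdot+he_l)-u$ is the integral over $s\in[0,h]$ of the translates of $[Du]_l$ by $-se_l$, so its $L^1$ norm is at most $h\,|[Du]_l|(\R^d)$. For adjacent cells $I$ and $I+he_l$ we have
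\[
h^{d-1}|v_k(I+he_l)-v_k(I)|\leq\frac1h\int_I|u(x+he_l)-u(x)|\,dx.
\]
Summing over $I$ and $l$ gives $V(v_k,S)\leq M$.

Let $c_k$ be a median of $v_k$ on $S$. The positive and negative parts of $g_k=(v_k-c_k)\chi_S$ each vanish on at least half of $S$, and their variations $V(\cdot,S)$ add up to $V(v_k,S)$. Applying Lemma \ref{peeling} to both, we obtain a finite sum $g_k=\sum_i a_i\chi_{E_i}$ with real coefficients such that
\[
\sum_i|a_i|w_i\leq33M,\qquad\text{where}\quad w_i=V(\chi_{E_i},Q_i)+2\ell(Q_i)^{d-1}.
\]
With $\lambda_i=a_iw_i$ and $\mu_i^l=w_i^{-1}[D\chi_{E_i}]_l$, this gives
\begin{equation}\label{finite}
[Dg_k]_l=\sum_i\lambda_i\mu_i^l,\qquad\sum_i|\lambda_i|\leq33M.
\end{equation}

\emph{The atoms.} The measure $\mu_i^l$ is a derivative of a function supported in $\overline{Q_i}$, so it satisfies (1) and (2) of Definition \ref{atom} for this cube. Since $\|\partial_lp_t\|_{L^1}=(\pi t)^{-1/2}$,
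\[
t^{1/2}|p_t*\mu_i^l|=\frac{t^{1/2}}{w_i}\,|\partial_lp_t*\chi_{E_i}|\leq\frac1{\sqrt\pi\,w_i}\leq\frac1{\ell(Q_i)^{d-1}},
\]
which is (3). By the fundamental theorem of calculus, $|[D\chi_{E_i}]_l|(\R^d)$ is the total area of the cell faces normal to $e_l$ that separate $E_i$ from its complement. Those interior to $Q_i$ contribute at most $V(\chi_{E_i},Q_i)$. The others lie in two faces of $Q_i$ and contribute at most $2\ell(Q_i)^{d-1}$. This proves (4).

\emph{The limit.} The dyadic averages $v_k$ converge to $u$ in $L^1_{loc}(\R^d)$. If $\varphi\in C^1_c(\R^d)$, then $\supp\varphi\subset S$ for large $k$. The constant $c_k$ then drops out, because $\int\partial_l\varphi\,dx=0$, and
\[
\int\varphi\,d[Dg_k]_l=-\int v_k\,\partial_l\varphi\,dx\longrightarrow-\int u\,\partial_l\varphi\,dx=\int\varphi\,d[Du]_l.
\]
By \eqref{finite} and (4), the measures $[Dg_k]_l$ have total variation at most $33M$, so the convergence extends to all $\varphi\in C_0(\R^d)$.

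Thus the sums \eqref{finite} have all the required properties. To index them as in the statement, choose $n_1<n_2<\cdots$ such that the $k$th sum has at most $n_k$ terms. Use that sum, padded with zero terms, for $n_k\leq n<n_{k+1}$, and use only zero terms for $n<n_1$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{domain} and \ref{embedding}]
An open set $\Omega$ with compact Lipschitz boundary admits a bounded extension operator from $\BV(\Omega)$ to $\BV(\R^d)$ \cite[Proposition 3.21]{AFP}. Applying Theorem \ref{main} to the extension of $u$ gives Corollary \ref{domain}. Corollary \ref{embedding} follows from Theorem \ref{main} by the definition of the norm.
\end{proof}

The last two remarks compare Theorem \ref{main} with the wording of \cite[Theorem 1.2]{SSS}. They are not used in the proofs above.

\begin{rem}\label{levels}
Run the induction of Lemma \ref{peeling} starting from $v$. When a layer of height $a$ is peeled on a block $B$, the current function equals $(v-s)_+$ on $B$, where $s$ is the total height already peeled on blocks containing $B$. The sets produced at this step are therefore $Q\cap\{v>t\}$ for every $t\in[s,s+a)$, and we say that their cubes $Q$ belong to these levels $t$. Cubes produced later inside $B$ belong only to levels $t\geq s+a$. Any two blocks that occur are nested or disjoint, so the cubes belonging to any one level are pairwise disjoint.
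\end{rem}

\begin{rem}\label{literal}
Consider any decomposition as in Theorem \ref{main}, but allow the $E_{i,n}\subset Q_{i,n}$ to be arbitrary sets of finite perimeter, allow the atoms to be associated with any cubes, and require only that $\limsup_n\sum_i|\lambda_{i,n}|<\infty$. Put $a_{i,n}=\lambda_{i,n}/w_{i,n}$ and $f_n=\sum_ia_{i,n}\chi_{E_{i,n}}$, so that $Df_n\to Du$ weakly--star.

(a) \emph{The factors $w_{i,n}$ cannot be omitted.} If they all equal $1$, then $(f_n)$ is bounded in $L^\infty$. A weak--star cluster point $f\in L^\infty$ satisfies $Df=Du$, so $u$ is bounded. This fails for $u=(|x|^{-1/2}-1)_+\in W^{1,1}(\R^d)$.

(b) \emph{The cubes $Q_{1,n},\ldots,Q_{n,n}$ cannot be required to be disjoint.} Suppose that they are disjoint for every $n$, and that $u=(1-|x|)_+$. Condition (4) gives $|D\chi_{E_{i,n}}|(\R^d)\leq d\,w_{i,n}$. By the isoperimetric inequality,
\[
K=\sup_n\sum_i|a_{i,n}|\,|E_{i,n}|^{(d-1)/d}<\infty.
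\]
Hence $\|f_n\|_{L^{d/(d-1)}}$ and $|Df_n|(\R^d)$ are bounded. By compactness in $\BV$ \cite[Theorem 3.23]{AFP}, we may pass to a subsequence that converges in $L^1_{loc}$. Its limit lies in $L^{d/(d-1)}$ and has derivative $Du$, so it equals $u$. Let $A=\{|x|<1/2\}$. By disjointness, $f_n$ is constant on each $E_{i,n}$, so for every $\varepsilon>0$
\[
\delta_n:=\max_i|A\cap E_{i,n}|\leq|A\cap\{|f_n-u|>\varepsilon\}|+\sup_{c\in\R}|A\cap\{|u-c|\leq\varepsilon\}|.
\]
The first term on the right tends to zero and the second is $O(\varepsilon)$, so $\delta_n\to0$. But then $\int_A|f_n|\,dx\leq K\delta_n^{1/d}\to0$, which contradicts $\int_Au\,dx>0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BL} B. Bollob\'as and I. Leader, \emph{Edge-isoperimetric inequalities in the grid}, Combinatorica \textbf{11} (1991), 299--314.

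\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev, and H. Xu, \emph{Nonlinear approximation and the space $BV(\R^2)$}, Amer. J. Math. \textbf{121} (1999), 587--628.

\bibitem{FR} W. H. Fleming and R. Rishel, \emph{An integral formula for total gradient variation}, Arch. Math. \textbf{11} (1960), 218--222.

\bibitem{Gustin} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960), 229--239.

\bibitem{JS} M. Jerrum and A. Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. \textbf{18} (1989), 1149--1178.

\bibitem{MPW} K. Myyryl\"ainen, C. P\'erez, and J. Weigt, \emph{Weighted fractional Poincar\'e inequalities via isoperimetric inequalities}, arXiv:2304.02681.

\bibitem{SSS} D. Spector, C. B. Stockdale, and D. Stolyarov, \emph{An atomic decomposition for functions of bounded variation}, arXiv:2505.02053.

\bibitem{DS} D. Spector and D. Stolyarov, \emph{On dimension stable spaces of measures}, arXiv:2405.10728.

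\bibitem{Wik} I. Wik, \emph{On John and Nirenberg's theorem}, Ark. Mat. \textbf{28} (1990), 193--200.

\end{thebibliography}

\end{document}
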